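# Spaces of incompressible surfaces in reducible 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatcher and Ivanov proved that the space of surfaces isotopic to an incompressible surface in an irreducible 3-manifold is contractible or a circle. We remove the irreducibility hypothesis and determine exactly when this conclusion holds. Apart from discs with boundary on a boundary sphere, in every other case the space has the rational homotopy type of $\Omega(\bigvee_{\mathbb N}S^2)$, and has this loop space as a direct factor. In the first such cases we prove that it is homotopy equivalent to $\Omega(\bigvee_{\mathbb N}S^2)$.

## 1. Results

Let $M$ be a compact connected orientable smooth 3-manifold. As in [H99], an *incompressible surface* is a compact connected orientable properly embedded $\pi_1$-injective surface $S\neq S^2$. It is *boundary parallel* if it cuts off a product $S\times I$ with $S=S\times0$. We write:

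- $E(S,M)$ for the component of the inclusion in the space of embeddings $S\to M$ rel $\partial S$;
- $P(S,M)$ for the space of images of these embeddings;
- $G(M)$ for the identity component of $\mathrm{Diff}(M\text{ rel }\partial M)$, and likewise for other manifolds;
- $M|S$ for $M$ cut along $S$.

### Previous results

**Theorem (Hatcher [H76, H99], Ivanov [I]).** *Let $M$ be irreducible. Then $P(S,M)\simeq *$, unless $S$ is closed and is a fibre of a bundle $M\to S^1$. In that case the fibres give an equivalence $S^1\to P(S,M)$. Also, $G(M)\simeq *$ if $\partial M\ne\emptyset$.*

Work on reducible manifolds has concentrated on spheres and on diffeomorphism groups.

- Hatcher [H81] treated $S^1\times S^2$ and sums of two irreducible manifolds.
- Hendriks–Laudenbach [HL] and Hendriks–McCullough [HM] obtained fibre sequences and product decompositions from the prime decomposition.
- Kalliongis–McCullough [KM] showed that $\pi_1\mathrm{Diff}(M)$ has infinite rank for most reducible $M$.
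- Boyd–Bregman–Steinebrunner proved that the poset of separating sphere systems is contractible [BBS1]. In [BBS2] they constructed a prime decomposition fibre sequence for $B\mathrm{Diff}^+(M)$. They also computed $B\mathrm{Diff}_0(N\#(S^1\times S^2))\simeq S^3\times\bigvee_{\mathbb N} S^2$ for aspherical $N\neq D^3,\ S^1\times D^2$.

I know of no earlier determination of $P(S,M)$, even rationally, for general reducible $M$.

### New results

Write $M=M_1\#\cdots\#M_n\#(S^1\times S^2)^{\#g}$, where each $M_i\ne S^3$ is irreducible. Each boundary sphere contributes a summand $D^3$. Put
$$c(M)=n+2g,\qquad U=\Omega\Big(\bigvee_{\mathbb N}S^2\Big).$$
The Hatcher–Ivanov theorem is the case $c(M)=1$.

**Theorem A.** *Let $S$ be an incompressible surface in any compact connected orientable 3-manifold $M$.*

1. *If $c(M)\le2$ or $S$ is boundary parallel, then $P(S,M)\simeq *$, except that $P(S,M)\simeq S^1$ when $S$ is a closed fibre of a bundle $M\to S^1$.*
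2. *In every other case, $P(S,M)$ is an H-space with $\Omega S^2$ as a direct factor. If $S$ meets no sphere component of $\partial M$, then*
$$P(S,M)\simeq U\times P(S,M)\qquad\text{and}\qquad P(S,M)\simeq_{\mathbb Q}U .$$
*In particular, $\pi_kP(S,M)$ then has infinite rank for every $k\geq1$.*
3. *If $c(M)=3$, $\partial M$ contains no sphere, and $S$ is not boundary parallel, then $P(S,M)\simeq U$.*

Part (1) is close to what can be extracted from [H81, H99]. Its sharpness and parts (2) and (3) are the main new statements. The next theorem transfers them to $E(S,M)$.

**Theorem B.** *If $c(M)\geq2$, the orbit map $G(M)\to P(S,M)$ has a homotopy section, and*
$$G(M)\simeq P(S,M)\times G(M|S).$$
*Moreover $E(S,M)\simeq P(S,M)\times T^2$ if $S$ is a torus, and $E(S,M)\simeq P(S,M)$ otherwise.*

**Theorem C.** *Suppose $\partial M$ contains no sphere.*

1. *Suppose that $c(M)\ge4$, or that $c(M)=3$ and some $\pi_1M_i$ is infinite. Then $G(M)\simeq U\times G(M)$ and $G(M)\simeq_{\mathbb Q}U$.*
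2. *If $M$ is a connected sum of three Haken manifolds, then $G(M)\simeq U$.*

For these manifolds, Theorem C extends the conclusion of [KM] from $\pi_1$ to every $\pi_k$. For $c(M)\geq4$ I do not determine whether the rational equivalences in Theorems A and C hold integrally.

The method is to embed covering spaces of $M$ in simpler manifolds. The resulting maps of embedding spaces turn out to be retractions.

## 2. Conventions and quoted results

The symbol $\simeq$ means weak equivalence. Retracts and sections are understood up to homotopy, after CW approximation. Homology has integer coefficients.

When forming spaces of surfaces or diffeomorphisms, we delete the boundary of the ambient manifold and require compact families to be standard outside a compact set. By uniqueness of collars, this does not change weak homotopy types. Thus, for any manifold $Q$ without boundary, $G(Q)$ is the identity component of the compactly supported diffeomorphism group. For a properly embedded surface $F\subset Q$, the space $P(F,Q)$ is the $G(Q)$-orbit of $F$.

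The orbit maps and restriction maps below are Serre fibrations, by parametrised isotopy extension. The groups $\pi_kG(M)$ are countable, since the diffeomorphism group of a compact manifold is a separable metrisable Fréchet manifold.

Besides the Hatcher–Ivanov theorem and the prime decomposition, we use the following results. All manifolds in them are orientable.

**(Q1)** For a compact connected surface $S\ne S^2$, the group $G(S)$ is contractible unless $S=T^2$. In that case it is equivalent to the group of translations [Gr].

**(Q2)** For a compact surface $F$, the group $C(F)=\mathrm{Diff}(F\times I\text{ rel }F\times1\cup\partial F\times I)$ is weakly contractible.

For $F=S^2$ this is the Smale conjecture [H83]. For other connected $F$, the group $C(F)$ is connected by [W, Lemma 3.5]. For $k\ge1$, restriction $\pi_kC(F)\to\pi_kG(F)$ is injective because $G(F\times I)\simeq*$. It is also zero, by (Q1) and because it vanishes in $\pi_k\mathrm{Map}(F,F)$.

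**(Q3)** The Poincaré conjecture holds. The interior of a compact irreducible 3-manifold has universal cover $\mathbb R^3$ or $S^3$ (Waldhausen [W] and Perelman's geometrisation theorem).

**(Q4)** Let $Z$ be compact and irreducible, and let $F\subset\partial Z$ be a compact connected surface other than $S^2$. If $\pi_1F\to\pi_1Z$ is an isomorphism, then $(Z,F)\cong(F\times I,F\times0)$ ([He, Theorem 10.2] and the Poincaré conjecture).

**(Q5)** A cover of a compact irreducible 3-manifold that has finitely generated fundamental group is a compact manifold minus a closed subset of its boundary. This is Simon's conjecture [Si], now a theorem; see [Gi], and also [Ca, §9].

**(Q6)** Suppose $M\neq S^1\times S^2$ has no boundary spheres. A *separating system* is a finite union of disjoint, pairwise non-parallel spheres, none bounding a ball, that cuts $M$ into punctured irreducible manifolds. Punctured 3-spheres are allowed as pieces. The topological poset of separating systems, ordered by inclusion, has contractible realisation ([BBS1, §3]; see also [BBS2, §2]).

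## 3. Homotopy theory

In this section, a *wedge* is a countable wedge of spheres of dimensions at least 2.

By the Hilton–Milnor theorem, the loop space of a wedge $W$ is a countable weak product of spaces $\Omega S^m$ with $m\ge2$. If $W$ has infinitely many 2-spheres, every $m\geq 2$ occurs infinitely often, so $\Omega W\simeq U$. It follows that $U\times\Omega W\simeq U$ for every wedge $W$, and that a countable weak product of copies of $U$ is equivalent to $U$.

**Lemma 3.1.** *Let $A$ and $B$ be countable wedges of 2-spheres. The homotopy fibre of $A\to A\vee B$ is the loop space of a wedge. It is equivalent to $U$ if $B$ has infinitely many spheres.*

*Proof.* It is the loop space of the homotopy fibre of the retraction $A\vee B\to A$. The latter fibre is $B\wedge(\Omega A)_+\simeq B\vee(B\wedge\Omega A)$, which is a wedge by the James splitting. ∎

Let $X$ be connected. Call a class in $H_k(X)$ *good* if $k=0$ or its suspension lies in the Hurewicz image of $\Sigma X$. Good classes form a subgroup and are preserved by maps. They are also preserved by cross products. To see this, use
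$$\Sigma(X\times Y)\simeq\Sigma X\vee\Sigma Y\vee\Sigma(X\wedge Y)$$
and the composite $S^{a+1}\wedge S^b\to\Sigma X\wedge S^b\cong X\wedge S^{b+1}\to X\wedge\Sigma Y$.

Call $X$ *good* if its homology is free and consists of good classes. By Whitehead's theorem, this means that $\Sigma X$ is equivalent to a wedge of spheres. Finite products and retracts of good spaces are good. Loop spaces of wedges are good, by the James splitting.

**Lemma 3.2.**

(a) *A retract of a connected H-space is an H-space and a direct factor.*

(b) *Let $X$ be a connected H-space with countable homotopy groups that has $U$ as a retract. Then $X\simeq U\times X$ and $X\simeq_{\mathbb Q}U$. If $X$ is good, then $X\simeq U$.*

*Proof.* (a) The retract $X$ of $H$ inherits a multiplication. If $Z$ is the homotopy fibre of the retraction, multiplication $X\times Z\to H$ is an isomorphism on homotopy groups.

(b) By (a), $X\simeq U\times Z\simeq U\times U\times Z\simeq U\times X$. Hence $\pi_kX\otimes\mathbb Q$ has countably infinite dimension for every $k\ge1$. A connected H-space is rationally a product of Eilenberg–Mac Lane spaces, so $X\simeq_{\mathbb Q}U$.

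By James's theorem, $X$ is a retract of $\Omega\Sigma X$. If $X$ is good, it is therefore a retract of $U$, so $U\simeq X\times Z'$. Taking countable weak products gives
$$U\simeq{\prod}'(X\times Z')\simeq X\times{\prod}'(X\times Z')\simeq X\times U\simeq X.\qquad∎$$

The last step is the Eilenberg swindle. Recognising loop spaces as retracts of loops on wedges is familiar from the theory of polyhedral products, for example [St].

## 4. Collars and punctures

The first lemma is Hatcher's argument from [H99, Step 5].

**Lemma 4.1.** *Let $F$ be the interior of a compact orientable surface, possibly disconnected. If $F\times[0,\infty)$ is properly embedded in a 3-manifold $Q$, then $P(F\times0,Q)\simeq*$.*

*Proof.* Let $\mathcal C$ be the space of embeddings $F\times[0,\infty)\to Q$ that equal the inclusion outside a compact set. Consider a compact family of such embeddings $e$, all standard outside one compact set $K$. Pushing in the $[0,\infty)$ direction gives a compactly supported isotopy $j_t$ of self-embeddings of $F\times[0,\infty)$, with $j_0=\mathrm{id}$ and with the image of $j_1$ missing $K$. Then $e\circ j_t$ deforms the family to the constant $j_1$. So $\mathcal C\simeq *$.

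The map $e\mapsto e(F\times0)$ is a fibration $\mathcal C\to P(F\times0,Q)$. Its fibre is the group of compactly supported diffeomorphisms of $F\times[0,\infty)$, which is weakly contractible by (Q2). ∎

**Lemma 4.2.** *Let $S$ be incompressible in a compact irreducible manifold $N$, and let $x_1,x_2$ be distinct interior points of $N-S$.*

(a) $P(S,N-x_1)\simeq*$.

(b) *Let $V$ be the component of $N-S$ containing $x_2$. Suppose that $x_1\notin V$, or that $\pi_1V$ is a proper subgroup of $\pi_1N$. Then $P(S,N-\{x_1,x_2\})$ is equivalent to $U$ if $N\ne D^3$, and to $\Omega S^2$ if $N=D^3$.*

*Proof.* For $Q=N$ or $Q=N-x_1$, put
$$\mathcal I=\{(S',y)\in P(S,Q)\times Q: y\notin S'\}.$$
Both projections are fibrations. The fibre over $S$ is $Q-S$, and $P(S,Q-x)$ is a component of the fibre over $x$. Consequently:

($*$) If $P(S,Q)\simeq*$, then $P(S,Q-x)$ is the component at $x$ of the homotopy fibre of $Q-S\to Q$.

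(a) The components of $N-S$ are aspherical and $\pi_1$-injective in the aspherical manifold $N$. So ($*$) proves (a) unless $S$ is a closed fibre of a bundle $p:N\to S^1$. In that case the Hatcher–Ivanov theorem gives
$$\mathcal I\simeq\{(\theta,y)\in S^1\times N:p(y)\ne\theta\}.$$
This is an open interval bundle over $N$. Thus $\mathcal I\to N$ is an equivalence, and its fibre is weakly contractible.

(b) Apply ($*$) with $Q=N-x_1$. Let $X$ be the preimage of $x_1$ in $\widetilde N=\mathbb R^3$, and let $\widetilde V\cong\mathbb R^3$ be a component of the preimage of $V$. Our space is the homotopy fibre of the inclusion of universal covers
$$\widetilde V-X\longrightarrow\mathbb R^3-X.$$
These spaces are equivalent to wedges of small 2-spheres about their punctures, and the map is the inclusion of a subwedge.

The omitted spheres are indexed by $\pi_1N$ if $x_1\notin V$, and by $\pi_1N-\pi_1V$ otherwise. If $N\ne D^3$, then $\pi_1N$ is infinite. So infinitely many spheres are omitted, and Lemma 3.1 applies. If $N=D^3$, the map is $*\to S^2$. ∎

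**Lemma 4.3.** *Let $N$ be any compact connected orientable 3-manifold with $\pi_1N\ne1$. Let $B_1,B_2$ be disjoint closed balls in its interior, and let the sphere $R$ bound a ball containing both in its interior. Put $\mathcal F=P(R,N-B_1-B_2)$. Then:*

- *$\mathcal F$ is good;*
- *$\mathcal F\simeq U$ if $\pi_1N$ is infinite;*
- *the orbit map $G(N-B_1-B_2)\to\mathcal F$ has a section $\lambda$.*

*Proof.* Let $Q=N-B_1$, and let $Q_0\cong S^2\times\mathbb R$ be the part of $Q$ inside $R$. Let $J$ be the space of pairs $(R',b)$, where $R'\in P(R,Q)$ and $b:B_2\to Q$ is an orientation-preserving embedding with image inside $R'$.

By Lemma 4.1, $P(R,Q)\simeq *$, so $J\simeq\mathrm{Emb}^+(B_2,Q_0)$. The space $\mathcal F$ is a component of the fibre of $J\to\mathrm{Emb}^+(B_2,Q)$ over the inclusion. A parallelisation of $Q$ identifies this map, up to equivalence, with
$$Q_0\times SO(3)\longrightarrow Q\times SO(3).$$
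Thus $\mathcal F$ is the homotopy fibre of a lift $Q_0\to\widetilde Q$.

A simply connected open 3-manifold has the homotopy type of a simply connected 2-complex. So $\widetilde Q$ is equivalent to a wedge of 2-spheres. A proper line joining two lifted punctures meets the spheres about these two punctures once each, and misses the spheres about the others. Hence the generator of $H_2Q_0$ is part of a basis of $H_2\widetilde Q$, and $H_2\widetilde Q$ has infinite rank if $\pi_1N$ is infinite. Therefore $Q_0\to\widetilde Q$ is equivalent to the inclusion of a wedge summand. Lemma 3.1 gives the first two assertions.

The map $J\to\widetilde Q\times SO(3)$ has a left homotopy inverse and is constant on $\mathcal F$. So $\mathcal F\to J$ is nullhomotopic, and it lifts through the orbit fibration $G(Q)\to J$. The lift $\lambda$ satisfies $\lambda(R')R=R'$, and each $\lambda(R')$ fixes $B_2$ pointwise. After right multiplication by $\lambda(R)^{-1}$, it takes values in the identity component of the group fixing $B_2$. This component is equivalent to $G(Q-B_2)$. ∎

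## 5. Embedding the covering spaces

A *presentation of $M$ centred at $N$* consists of a compact connected orientable manifold $N\ne S^3$ and disjoint closed balls $B_1,\dots,B_r$ in its interior, such that $M$ is obtained from $N-\bigcup\operatorname{int}B_i$ as follows. Some of the spheres $\partial B_i$ are glued in pairs. To each of the others we attach a once-punctured irreducible manifold other than $S^3$.

Thus $r=c(M)-c(N)$. Let $\sigma\subset M$ be the image of the spheres $\partial B_i$, and let $x_i$ be the centre of $B_i$. Put
$$N^\circ=N-\bigcup B_i,\qquad N_r=N-\{x_1,\dots,x_r\}.$$

**Lemma 5.1.** *For every incompressible $S\subset M$ there is a presentation with $N$ irreducible and $S\subset N^\circ$ incompressible in $N$. It has $r=c(M)-1$.*

*Proof.* Take prime decompositions of the components of $M|S$. Each of the two copies of $S$ lies in the boundary of an irreducible summand. Present each component of $M|S$ with such a summand as centre.

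Let $N$ be the result of gluing the one or two summands containing copies of $S$ along those copies. The copies are $\pi_1$-injective in the summands. So $S$ is incompressible in $N$, and $N$ is irreducible by the innermost circle argument.

Regluing $M|S$ gives the presentation. If $M|S$ is connected and the copies of $S$ lie in different summands, the sphere between those summands contributes a pair of balls. ∎

Fix any presentation with $r\ge1$, and write $G=G(M)$.

**The action on covers.** A loop in $G$ based at the identity lifts to an isotopy of $\widetilde M$ that ends at a central deck transformation. This deck transformation is trivial. Indeed, if $\partial M\neq\emptyset$, it has fixed points. If $M$ is closed, $\pi_1M$ is a nontrivial free product and has trivial centre.

Thus $G$ acts on $\widetilde M$, commuting with the deck group, and so acts on every cover of $M$. Let $M_N$ be the cover corresponding to $\pi_1N^\circ$. Write $\tilde g$ and $g_N$ for the lifts of $g\in G$ to $\widetilde M$ and $M_N$.

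The group $\pi_1N^\circ$ preserves a lift of $N^\circ$ to $\widetilde M$ and freely permutes the components of its complement. So $M_N$ consists of a copy of $N^\circ$ with a simply connected *branch* attached along each $\partial B_i$. Each branch is a copy of one side of a sphere in $\widetilde M$.

**Lemma 5.2.** *There is an embedding $\iota:M_N\to N_r$ that is the identity on $N^\circ$. In particular, it is an isomorphism on $\pi_1$.*

*Proof.* We first recall why $\widetilde M$, with its boundary deleted, embeds in $S^3$. Cut $M$ along spheres into punctured irreducible pieces. By (Q3), $\widetilde M$ is a tree of pieces, each of which is $\mathbb R^3$ or $S^3$ minus the interiors of a locally finite family of disjoint balls.

Embed one piece in $S^3$. Embed each adjacent piece in the corresponding complementary ball, extending the gluing map. This is possible because diffeomorphisms of $S^2$ extend over the ball. Continuing through the tree gives an injective local diffeomorphism, hence an embedding.

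By the Schoenflies theorem, the $i$-th branch therefore embeds in $B_i$ by a map extending the identity of $\partial B_i$. The sphere $\partial B_i$ bounds no ball in $M$, so by the Poincaré conjecture it is nonzero in $\pi_2M$. Hence the branch is not a ball. Its image misses an interior point of $B_i$, which we may take to be $x_i$. ∎

**Lemma 5.3.**

(a) *If $g\in G$ preserves $\sigma$, then $g_N$ preserves $N^\circ$.*

(b) *For $S$ as in Lemma 5.1, the formula $\rho(gS)=\iota(g_NS)$ defines a map $\rho:P(S,M)\to P(S,N_r)$. Its restriction to $P(S,N^\circ)$ is the inclusion.*

*Proof.* (a) The map $g_N$ permutes the components of the complement of the preimage of $\sigma$. If $N$ has boundary, $g_N$ fixes points of $N^\circ$ near that boundary. If $N$ is closed, $N^\circ$ is the only component that is not simply connected.

(b) We must show that $gS=S$ implies $g_NS=S$. The surface $g_NS$ is a component of the preimage of $S$. If $S$ has boundary, $g_NS$ meets $S$. If $S$ is closed, it is not simply connected, whereas the other components lie in branches and are simply connected. In both cases $g_NS=S$. The last assertion holds because $g_N=g$ on $N^\circ$ for $g\in G(N^\circ)$. ∎

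**Lemma 5.4.** *Let $F\subset N^\circ$ be a surface that is properly embedded in $N$. Let $\mathcal Q$ be the $G$-orbit of the pair $(F,\sigma)$. The fibre of $\mathcal Q\to P(\sigma,M)$ over $\sigma$ is $P(F,N^\circ)$, and*
$$\mathcal Q\longrightarrow P(\sigma,M)\times P(F,N_r),\qquad (gF,g\sigma)\longmapsto(g\sigma,\ \iota(g_NF))$$
*is an equivalence.*

*Proof.* If $g\sigma=\sigma$, then $g_N=g$ on $N^\circ$ by Lemma 5.3(a). So the map is well defined.

For such $g$, the surface $gF=\iota(g_NF)$ lies in $N^\circ$ and is isotopic to $F$ in $N_r$. Pushing radially away from the points $x_i$ shows that it is isotopic to $F$ in $N^\circ$. This identifies the fibre. The same push shows that $P(F,N^\circ)\to P(F,N_r)$ is an equivalence. We therefore have a map of fibrations over $P(\sigma,M)$ that is an equivalence on fibres. ∎

## 6. Proof of Theorem B

Use the presentation of Lemma 5.1, so that $r\geq1$. Let $H\subset G$ be the stabiliser of $S$. We will construct a map from $G$ to another space whose restriction to $H$ is an equivalence.

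Let $M_S$ and $N_S$ be the covers corresponding to $\pi_1S$. Since $\iota$ is an isomorphism on $\pi_1$, it lifts to an embedding $M_S\to N_S$ that is the identity on $S$.

**Step 1. Elements of $H$ preserve every lift of $S$ to $\widetilde M$, and each of its sides.**

Let $g_t$ be a path in $G$ from the identity to $g\in H$. Then $\rho(g_tS)$ is a loop in $P(S,N-x_1)$, and it is nullhomotopic by Lemma 4.2(a). So it lifts to a closed loop of co-oriented surfaces in $N_S$, starting at $S$.

This lift is the image of the motion of $S\subset M_S$ under $g_t$. Hence $\tilde g$ preserves one lift $\widetilde S$ and its sides. It preserves all the others because it commutes with the deck group.

**Step 2. Embedding the covers associated to $M|S$.**

Compactify $N_S$ by (Q5). The compactification is irreducible, since its interior is covered by $\mathbb R^3$. The surface $S$ carries its fundamental group, so $S$ separates it and carries the fundamental group of each side. By (Q4), after deleting boundaries,
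$$(N_S,S)\cong(S\times\mathbb R,\ S\times0).$$
Thus each half of $M_S$ embeds in $S\times[0,\infty)$ by a map that is the identity on $S$.

Let $Y$ be the interior of $M$ cut along $S$, so that $\partial Y=S_+\sqcup S_-$. Put $Y^+=Y\cup(\partial Y\times[0,\infty))$. If $Y$ has two components, perform all covering constructions below separately for each.

Identify $\widetilde Y$ with the closure of a component of the complement of the lifts of $S$ in $\widetilde M$. The cover $M_Y=\widetilde M/\pi_1Y$ consists of $Y$ with a half of $M_S$ attached to each boundary component. So $M_Y$ embeds in $Y^+$ by a map that is the identity on $Y$. This lifts to a $\pi_1Y$-equivariant embedding
$$j:\widetilde M\to\widetilde{Y^+}$$
that is the identity on $\widetilde Y$.

**Step 3. The map $\Phi$.**

Consider the space of equivariant embeddings $\widetilde Y\to\widetilde{Y^+}$ that equal the inclusion outside the preimage of a compact set. Let $\mathcal A$ be the component of the inclusion. Define
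$$\Phi:G\to\mathcal A,\qquad \Phi(g)=j\circ\tilde g|_{\widetilde Y}.$$

For $Z=Y$ or $Z=S$, let $\mathcal D(Z)$ be the identity component of the group of equivariant diffeomorphisms of $\widetilde Z$ supported over a compact set. Elements of $\mathcal D(Y)$ may move boundary points. By (Q1), $\mathcal D(S)\simeq *$ in all cases: it is $G(S)$ unless $S$ is a torus, when it is the universal cover of $G(S)$.

An element of $\mathcal A$ descends to an embedding $Y\to Y^+$. Taking the image of $\partial Y$ gives a fibration
$$\mathcal A\to P(\partial Y,Y^+),$$
whose base is weakly contractible by Lemma 4.1.

A compactly supported diffeomorphism of $Y^+$ that preserves $\partial Y$ preserves both added collars, and hence preserves $Y$. So the fibre over $\partial Y$ is a union of components of the group of equivariant diffeomorphisms of $\widetilde Y$. It is equivalent to $\mathcal A$, so it is connected. Therefore the fibre is $\mathcal D(Y)$, and $\mathcal D(Y)\to\mathcal A$ is an equivalence.

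By Step 1, $\Phi$ maps $H$ into this fibre.

**Step 4. The map $\Phi|_H:H\to\mathcal D(Y)$ is an equivalence.**

Restriction to lifts of $S$ gives fibrations
$$\mathcal D(Y)\to\mathcal D(S)\times\mathcal D(S),\qquad H\to\mathcal D(S).$$
Let $K$ and $K'$ be their kernels. The bases are weakly contractible, so $K\simeq\mathcal D(Y)$ and $K'\simeq H$. In particular, $K$ is connected.

An element of $K$ is determined by the diffeomorphism of $Y$ that it covers. Isotopies rel $\partial Y$ lift to isotopies rel $\partial\widetilde Y$. So $K$ is a union of components of $\mathrm{Diff}_c(Y\text{ rel }\partial Y)$, and is therefore the identity component.

In the same way, $K'$ is a union of components of the group $\mathrm{Diff}^+_c(M\text{ rel }S)$ of orientation-preserving diffeomorphisms fixing $S$ pointwise. The cutting map
$$\mathrm{Diff}_c^+(M\text{ rel }S)\to\mathrm{Diff}_c(Y\text{ rel }\partial Y)$$
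is an equivalence, because by uniqueness of collars both groups are equivalent to $\mathrm{Diff}_c(M-S)$. It sends $K'$ into $K$. Hence $K'$ is also the identity component, and $K'\to K$ is an equivalence.

This proves Step 4, and shows that $H\simeq\mathcal A\simeq G(M|S)$.

**Conclusion.** The map
$$G\to P(S,M)\times\mathcal A,\qquad g\mapsto(gS,\Phi(g))$$
is a map of fibrations over $P(S,M)$ and an equivalence on fibres. It is therefore an equivalence. This gives both the product decomposition and the section.

Composing the section with $G\to E(S,M)$ gives a section of the principal fibration $E(S,M)\to P(S,M)$. Its group is a union of components of $\mathrm{Diff}(S\text{ rel }\partial S)$. So $E(S,M)$ is equivalent to the product of $P(S,M)$ with this group. Since $E(S,M)$ is connected, the group is $G(S)$. Now apply (Q1). ∎

## 7. Proofs of Theorems A(2) and C(1)

**Proof of A(2).** By Theorem B, $P(S,M)$ is a retract of $G$. It is therefore an H-space with countable homotopy groups.

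Use the presentation of Lemma 5.1, so that $r\ge2$. Choose disjoint balls $B_1',B_2'\subset N-S$ that together contain all the $B_i$, each containing at least one. Renumber so that $x_1\in B_1'$ and $x_2\in B_2'$.

We check the hypothesis of Lemma 4.2(b). Suppose that both balls lie in one component $V$ of $N-S$, and that $\pi_1V=\pi_1N$. Then $S$ separates $N$. By the normal form theorem for amalgamated products, $S$ carries the fundamental group of the other side. By (Q4), that side is a product. It contains none of the $B_i$, so $S$ is boundary parallel in $M$, contrary to assumption.

By Lemma 5.3(b), the composite
$$P(S,N-B_1'-B_2')\to P(S,M)\xrightarrow{\ \rho\ }P(S,N_r)\to P(S,N-\{x_1,x_2\})$$
is the inclusion, which is an equivalence. So $P(S,M)$ has $U$ as a retract if $N\ne D^3$, and has $\Omega S^2$ as a retract if $N=D^3$. The second case occurs only when $\partial S$ lies on a boundary sphere of $M$. Since $\Omega S^2$ is a factor of $U$, Lemma 3.2 completes the proof. ∎

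**Proof of C(1).** There is a presentation with $\pi_1N$ infinite and $r\geq2$. Take $N=M_i$ if some $\pi_1M_i$ is infinite. Otherwise $c(M)\geq4$, and we take $N=S^1\times S^2$ if $g\ge1$, or $N=M_1\#M_2$ if $g=0$.

Group the balls into two larger balls $B_1',B_2'$ as above, and apply Lemma 4.3 to these. We obtain maps
$$U\simeq\mathcal F\xrightarrow{\ \lambda\ }G(N-B_1'-B_2')\to G\to P(R,N-\{x_1,x_2\}),$$
the last of which is $g\mapsto\iota(g_NR)$. The composite is homotopic to the inclusion, which is an equivalence. So $U$ is a retract of $G$, and Lemma 3.2 applies. ∎

## 8. The integral homotopy type

**Proposition 8.1.** *Suppose $\partial M$ contains no sphere and $c(M)\in\{2,3\}$. Let $\sigma$ come from a presentation with irreducible centre. If $M$ has three irreducible summands, then $P(\sigma,M)$ is good. Otherwise it is weakly contractible.*

*Proof.* The dual graph of a separating system has first Betti number $g$ and one labelled vertex for each $M_i$. All its other vertices have valence at least 3.

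If $(n,g)=(2,0)$, every system is a single sphere, so (Q6) gives the result.

If $(n,g)=(1,1)$, the dual graph is a loop, or a loop with one pendant edge. Every system contains exactly one nonseparating sphere, and this sphere is itself a separating system. So the realisation of the poset deformation retracts to the space of nonseparating spheres, and (Q6) again applies. These two cases are known; compare [H81, BBS2].

Now let $(n,g)=(3,0)$. There are two kinds of system. A *line* has two spheres, with one summand between them. A *star* has three spheres bounding a three-holed 3-sphere. Each star contains three lines.

The realisation in (Q6) is thus a graph of spaces over a countable graph $\mathcal T$. The vertex spaces $X_v$ are the isotopy classes of systems, that is, their $G$-orbits. The three spheres of a star cut off different summands, so no isotopy permutes them. Hence each star class $s$ has three edges $e$, each with edge space $X_e=X_s$. The maps from $X_e$ to the adjacent vertex spaces are the identity of $X_s$ and a map $X_s\to X_\ell$ that forgets one sphere.

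The total space is contractible. By Mayer–Vietoris, $\mathcal T$ is a tree, and for every $k\geq1$ the map
$$\partial:\bigoplus_eH_k(X_e)\longrightarrow\bigoplus_vH_k(X_v)\tag{1}$$
is an isomorphism.

Since $G$ is connected, the orbit maps $o_v:G\to X_v$ are well defined up to homotopy, and they commute up to homotopy with the edge maps. We prove the following by induction on $k$. It implies that every $X_v$ is good.

> **Claim.** For every $v$, the group $H_k(X_v)$ is free, and each of its elements equals $o_{v*}x$ for some good class $x\in H_k(G)$.

The case $k=0$ is clear. Let $k\ge1$, and assume the Claim in lower degrees.

*One edge.* Consider a forgetful map $X_s\to X_\ell$. A line in $X_\ell$ gives a presentation centred at its middle summand. The forgotten sphere $R$ bounds a ball in that summand containing both balls of the presentation. By Lemma 5.4,
$$X_s\simeq X_\ell\times\mathcal F$$
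over $X_\ell$, where the fibre $\mathcal F$ is the space of Lemma 4.3. In particular $H_*(\mathcal F)$ is free. So $H_k(X_s)\to H_k(X_\ell)$ is onto, with kernel
$$K_e=\bigoplus_{p<k}H_p(X_\ell)\otimes H_{k-p}(\mathcal F).$$
This group is free, by the inductive hypothesis.

We next show that $K_e$ consists of images of good classes of $G$. The action map $a:G\times\mathcal F\to X_s$ is a map of fibrations over $o_\ell$, and is the identity on the fibre over $1\in G$. By naturality of the Serre filtration, for $x\in H_p(G)$ and $y\in H_{k-p}(\mathcal F)$ we have
$$a_*(x\times y)=o_{\ell*}x\otimes y+(\text{terms of $X_\ell$-degree less than }p).$$
By the inductive hypothesis and induction on $p$, the classes $a_*(x\times y)$ with $p<k$ and $x$ good span $K_e$.

Regard the section $\lambda$ of Lemma 4.3 as a map to $G$. Then
$$a_*(x\times y)=o_{s*}(x\cdot\lambda_*y),$$
where the dot is the Pontryagin product. The class $y$ is good because $\mathcal F$ is good, so $x\cdot\lambda_*y$ is good, as required.

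*The whole tree.* Fix a vertex $v$. Exhaust $\mathcal T$ by finite subtrees $\{v\}=\mathcal T_0\subset\mathcal T_1\subset\cdots$, adding one leaf at a time. The restriction of (1) to the edges and vertices of $\mathcal T_m$ is injective. Let $C_m$ be its cokernel. Then
$$C_0=H_k(X_v),\qquad\operatorname{colim}C_m=0.$$

Suppose $\mathcal T_{m+1}$ is obtained by adding an edge $e$ and a vertex $w$. The map $H_k(X_e)\to H_k(X_w)$ is onto. Its kernel $A_m$ is zero if $w$ is a star, and is $K_e$ if $w$ is a line. The snake lemma gives an exact sequence
$$0\to A_m\to C_m\to C_{m+1}\to0,$$
whose first map is induced, up to sign, by the other end of $e$.

Put $L_m=\ker(C_0\to C_m)$. Then $L_0=0$, the groups $L_m$ increase and exhaust $C_0$, and $L_{m+1}/L_m\cong A_m$ is free. Hence $C_0$ is free.

Finally, let $z\in L_{m+1}$. Its image in $C_m$ comes from $A_m$. So that image is represented by $o_{u*}x$, for some vertex $u$ of $\mathcal T_m$ and some good $x\in H_k(G)$. Since $\mathcal T_m$ is connected, $o_{u*}x$ and $o_{v*}x$ have the same image in $C_m$. Thus $z-o_{v*}x\in L_m$. By induction on $m$, the class $z$ is the image of a good class of $G$. This proves the Claim.

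Since $\sigma$ is a line, $P(\sigma,M)$ is one of the spaces $X_v$. ∎

**Proof of A(1) and A(3).** The boundary parallel case is Lemma 4.1, and the case $c(M)=1$ is the Hatcher–Ivanov theorem. In the remaining cases use the presentation of Lemma 5.1.

Suppose first that $c(M)=2$ and one summand is $D^3$. If $N=D^3$, then $S$ is a disc with a ball on one side, so it is boundary parallel. Otherwise the interior of $M$ is the interior of $N-x_1$, and Lemma 4.2(a) applies.

We may now assume that $\partial M$ contains no sphere. The orbit map $G\to P(S,M)$ has a section, by Theorem B, and it factors through the orbit of the pair $(S,\sigma)$. By Lemma 5.4, it follows that
$$P(S,M)\ \text{ is a retract of }\ P(\sigma,M)\times P(S,N_r).$$

If $c(M)=2$, both factors are weakly contractible, by Proposition 8.1 and Lemma 4.2(a). This completes A(1).

If $c(M)=3$ and $S$ is not boundary parallel, the first factor is good by Proposition 8.1. The second is equivalent to $U$ by Lemma 4.2(b), whose hypothesis was checked in §7. So $P(S,M)$ is good. By A(2) and Lemma 3.2(b), $P(S,M)\simeq U$. ∎

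**Proof of C(2).** First let $Z$ be a connected sum of two manifolds, each Haken or a ball. Cut $Z$ successively along hierarchies of its summands, chosen to miss the connected sum balls. By Theorems A(1) and B, no cut changes the homotopy type of $G$. Irreducible components that split off have boundary, so they contribute contractible factors. We end with $D^3\#D^3=S^2\times I$. By the Smale conjecture [H83],
$$G(Z)\simeq G(S^2\times I)\simeq\Omega S^3.$$

Now let $M$ be a sum of three Haken manifolds. Suppose some summand $N$ has boundary, and present $M$ with centre $N$. Choose a disc $S$ that cuts off from $N$ a ball containing exactly one of $B_1,B_2$. Both components of $M|S$ have the form $Z$ above. In particular $S$ is not boundary parallel in $M$. Theorems A(3) and B give
$$G(M)\simeq U\times\Omega S^3\times\Omega S^3\simeq U.$$

If all three summands are closed, choose an incompressible surface $S$ in one of them. If $S$ separates, place $B_1$ and $B_2$ on opposite sides, and the same computation applies. If $S$ does not separate, then $M|S$ falls under the preceding case. Hence $G(M)\simeq U\times G(M|S)\simeq U\times U\simeq U$. ∎
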